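# Symmetries and Conservation Laws of the Two-Component Degasperis–Procesi Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the integrability problem for the three coupled Hamiltonian extensions of the Degasperis–Procesi equation introduced by Popowicz. They lie in a four-parameter family, in which the two-component Camassa–Holm equation is shown to be the only coupled system with a symmetry other than translations. Each of the two 2-component Degasperis–Procesi equations has exactly four conservation laws, no nontrivial recursion operator and no second Hamiltonian operator. The interacting Camassa–Holm and Degasperis–Procesi system conserves only its Hamiltonian and its Casimirs. The results hold to all orders and cover nonlocal expressions. The obstruction is computed from the linear dispersion relation.

## Introduction

The equation $m_t+um_x+bmu_x=0$, with $m=u-u_{xx}$, is integrable for $b=2$, the Camassa–Holm (CH) case, and for $b=3$, the Degasperis–Procesi (DP) case [1, 2]. The symmetry test of [3] singles out these two values. The CH equation has the integrable extension [4, 5]
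$$m_t+um_x+2mu_x=\kappa\rho\rho_x,\qquad \rho_t+(u\rho)_x=0,\qquad \kappa\ne0, \tag{2CH}$$
and one may ask for an analogue with $b=3$.

Popowicz [6] obtained three coupled Hamiltonian candidates by Dirac reduction. Two of them are
$$m_t+um_x+3mu_x=\kappa\rho\rho_x,\qquad \rho_t+u\rho_x+2\rho u_x=0,\qquad\kappa\neq0, \tag{I}$$
$$m_t+um_x+3mu_x+\rho u_x=2\rho\rho_x,\qquad \rho_t+u\rho_x+2\rho u_x=0. \tag{II}$$
System (II) is the bosonic sector of his $N=2$ supersymmetric DP equation. The third couples DP to CH:
$$\bar m_t+u\bar m_x+3\bar mu_x=0,\qquad \bar n_t+u\bar n_x+2\bar nu_x=0, \tag{III}$$
where $u=2\bar u+\bar v$, $\bar m=\bar u-\bar u_{xx}$ and $\bar n=\bar v-\bar v_{xx}$. He left open the existence of higher constants of motion, a second Hamiltonian operator, a recursion operator and a Lax pair.

For (III), Hone and Irle [7] found logarithmic branching in the Painlevé test, which is strong evidence against integrability. They also observed that the extra conserved quantities given in [6] are Casimirs. The peakons of (III) were studied in [8]. Work on (I) has concentrated on the Cauchy problem [9, 10]. The classification in [11] concerns systems of a different form, with left-hand sides $(1-\partial)u_t$ and $(1+\partial)v_t$. We know of no determination of the symmetries or conservation laws of (I), (II) or (III).

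In this paper we treat the family
$$m_t+um_x+bmu_x+\nu\rho u_x=\kappa\rho\rho_x,\qquad \rho_t+u\rho_x+s\rho u_x=0,\qquad m=u-u_{xx}, \tag{1}$$
with real parameters and $bs\ne0$. We call (1) *coupled* if $(\kappa,\nu)\ne(0,0)$; otherwise $\rho$ does not affect $u$. Popowicz's systems all have $(b,s)=(3,2)$:

- (I) has $\nu=0$.
- (II) has $(\kappa,\nu)=(2,1)$.
- (III) has $(\kappa,\nu)=(0,-1)$, with $\rho=\bar n$ and $m=2\bar m+\bar n$.

The family also contains the two-component $b$-family ($s=1$, $\nu=0$) and the water wave model of [12] ($s=b-1$, $\nu=0$).

We work in an algebra $\mathcal A$ of formal derivative expansions, defined in Section 1. It contains the local expressions of every order and the *quasi-local* ones built from them with $(1-\partial^2)^{-1}$.

**Theorem 1.** *A coupled system (1) has a quasi-local symmetry that is not a combination of the $x$- and $t$-translations if and only if it is (2CH). For $\kappa\neq0$ the same holds for all symmetries in $\mathcal A$.*

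**Theorem 2.** *Let $\kappa\ne0$ and let (1) differ from (2CH). Then every rational recursion operator is a constant, and any two rational Hamiltonian operators of the system are proportional.*

**Theorem 3.** *Let (1) be coupled and different from (2CH), with $b=s+1$. Put*
$$M=m+\nu\rho,\qquad J=\rho^{-1/s},\qquad N=MJ^{b},\qquad \partial_X=J\partial,\qquad h_0=\frac Ms-\frac{\nu\rho}{s-1},$$
*where $h_0=M-\nu\rho\ln\rho$ if $s=1$. Consider the conserved densities in $\mathcal A$ modulo constants and total derivatives.*

*(a) If $\kappa\ne0$, they form a four-dimensional space with basis*
$$h_0,\qquad \rho^{1/s},\qquad \frac M\rho,\qquad \frac{M^2J^{2s+1}}{\kappa s}-\frac{J_x^2}{J}-J .$$

*(b) If $\kappa=0$, they are the sums of a multiple of $h_0$ and a Casimir density $J^{-1}\Phi(N,N_X,N_{XX},\dots)$.*

For (I) and (II) the complete list is therefore
$$m-\nu\rho,\qquad \rho^{1/2},\qquad M/\rho,\qquad \rho^{-5/2}\big(2M^2/\kappa-\rho_x^2-4\rho^2\big).$$
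For (III) we have $h_0=\bar m+\bar n$ and $N=2\bar m\bar n^{-3/2}$. What is new in Theorem 3 is that the lists are complete; we claim no priority for individual densities.

The proofs use El's equation for the wave number of a linear wave on a simple-wave background [13]. A two-component system has two such equations. Shaykin and Kamchatnov [14, 15] proposed their compatibility, on physical grounds, as a condition of "asymptotic integrability". We prove that its failure is a rigorous obstruction to symmetries. The formal setting is that of Dubrovin and Zhang [16], in which Yang [17] found a second-order obstruction for Hamiltonian perturbations. Our use of symbols follows [3].

Section 1 fixes the setting. Section 2 derives the obstruction and Section 3 evaluates it for (1). Section 4 treats $\kappa\ne0$, which includes (I) and (II). Section 5 treats $\kappa=0$, which includes (III). Section 6 determines the conservation laws and applies the result to Lax pairs.

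## 1. Derivative Expansions and the Dispersion Relation

Put $R=(u,\rho)$ and fix a connected open subset $\mathcal U$ of the half-plane $\rho>0$. The case $\rho<0$ follows on changing the signs of $\rho$ and $\nu$. Let $\mathcal A$ consist of the formal sums $g=\sum_{n\ge0}g^{(n)}$, where $g^{(n)}$ is a polynomial in $R_x,R_{xx},\dots$ with exactly $n$ derivatives in each monomial. We call $n$ the *degree*. The coefficients are complex-valued real-analytic functions on $\mathcal U$. By analyticity we may shrink $\mathcal U$ when proving an identity, and we do so freely.

A function analytic in finitely many derivatives of $R$ lies in $\mathcal A$ through its Taylor series. With $(1-\partial^2)^{-1}=\sum_j\partial^{2j}$, system (1) becomes $R_t=K$ with $K\in\mathcal A^2$:
$$u_t=-(1-\partial^2)^{-1}\big(um_x+(bm+\nu\rho)u_x-\kappa\rho\rho_x\big),\qquad \rho_t=-u\rho_x-s\rho u_x. \tag{2}$$
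Let $D_t$ be the corresponding derivation. A *symmetry* is a $Y\in\mathcal A^2$ whose flow $R_\tau=Y$ commutes with (2). This means $Y_*K=K_*Y$, where the star denotes linearization. A *translation* is a constant combination of $R_x$ and $K$. A density $h\in\mathcal A$ is *conserved* if $D_th\in\partial\mathcal A$.

At a constant state $R_0$ each $g\in\mathcal A$ has a Taylor expansion in $R-R_0$, with terms $g^{[d]}$ of *order* $d$. Substitute $R=R_0+\sum_{l=1}^d\epsilon_lv_le^{p_lx}$ and take the coefficient of $\epsilon_1\cdots\epsilon_d\,e^{(p_1+\dots+p_d)x}$. The result is the *symbol* of $g^{[d]}$, a power series in the $p_l$. We call $g$ *quasi-local* if all its symbols are rational functions whose denominators are products of polynomials of degree one. Local expressions have polynomial symbols, and quasi-locality is preserved by products and by $(1-\partial^2)^{-1}$.

An *operator* is a sum $L=\sum_{n\geq0} L^{(n)}$. Here $L^{(n)}$ is a Laurent series in $p$, the symbol of $\partial$, with finitely many negative powers, and its coefficients are $2\times2$ matrices of degree $n$. The product is
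$$L\circ L'=\sum_{j\ge0}\frac1{j!}\,\partial_p^jL\;\partial^jL'.$$
An operator is invertible when $L^{(0)}$ is. It is *rational* if $L^{(0)}$ is rational in $p$. This covers sums, products and inverses of differential operators with local coefficients, and in particular the Hamiltonian operators of [6].

Linearize (1) at a constant state and look for waves $e^{px-\omega t}$ with $\omega=p(u+c)$. We find
$$(1-p^2)c^2-\beta c+\gamma=0,\qquad \beta=bu+\nu\rho,\qquad\gamma=\kappa s\rho^2, \tag{3}$$
with amplitude $(\delta u,\delta\rho)=(c,s\rho)$. Since $b\ne0$, we may assume that $\beta^2\ne4\gamma$ on $\mathcal U$. Then (3) has two roots $\tilde c_j(p)=c_j+O(p^2)$ with $c_1\ne c_2$, which give two branches $\omega_j=p(u+\tilde c_j)$. The long-wave speeds and eigenvectors, the latter regarded as vector fields on $\mathcal U$, are
$$\lambda_i=u+c_i,\qquad e_i=c_i\partial_u+s\rho\,\partial_\rho .$$

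A branch is *dispersive* if $\omega_j$ is not linear in $p$, which happens exactly when $c_j\neq0$. For $\kappa\ne0$ both branches are dispersive. For $\kappa=0$ we take $\tilde c_1=\beta/(1-p^2)$ and $\tilde c_2=0$.

**Lemma 1.** *Let $Y^{[d]}$, $d\ge2$, be the lowest Taylor term of a symmetry at $R_0$. Evaluate its symbol on waves of the branches $i_1,\dots,i_d$. The component along branch $j$ vanishes unless $j=i_1=\dots=i_d$ and this branch is not dispersive.*

*Proof.* The terms of order $d$ in $Y_*K=K_*Y$ show that the component is annihilated by
$$\omega_j(p_1+\dots+p_d)-\omega_{i_1}(p_1)-\dots-\omega_{i_d}(p_d).$$
If branch $j$ is dispersive, $\partial_{p_1}\partial_{p_2}$ of this series is nonzero. If it is not, but branch $i_l$ is, then $\partial_{p_l}^2$ of it is nonzero. Power series have no zero divisors. ∎

## 2. An Obstruction to Higher Symmetries

Let $\omega=\omega_j$ be a dispersive branch. After shrinking $\mathcal U$, the Laurent series $\lambda_i-\omega_p$ are invertible. Define
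$$D_i=e_i+\frac{e_i\omega}{\lambda_i-\omega_p}\,\partial_p,\qquad\text{so that}\qquad D_i\omega=\lambda_iD_ip. \tag{4}$$
The characteristics of $D_i$ are given by El's equation. Writing $[e_1,e_2]=\alpha_1e_1+\alpha_2e_2$, we define a Laurent series $\Theta$ by
$$[D_1,D_2]-\alpha_1D_1-\alpha_2D_2=\Theta\,\partial_p. \tag{5}$$
The condition of [14, 15] is $\Theta=0$.

Linearizing $Y_*K=K_*Y$ gives $[D_t-K_*,D_\tau-Y_*]=0$. Conjugate this relation by the operator $P$ of degree zero whose columns are $(\tilde c_j,s\rho)$. The operator $K_*$ is replaced by $\tilde K=P^{-1}K_*P-P^{-1}D_t(P)$, and $Y_*$ by the analogous $\tilde Y$. We obtain
$$D_\tau\tilde K-D_t\tilde Y+[\tilde K,\tilde Y]=0,\qquad \tilde K^{(0)}=-\operatorname{diag}(\omega_1,\omega_2). \tag{6}$$

The diagonal part of (6) in degree zero says that the vector field $Y^{(0)}$ annihilates $\omega_1$ and $\omega_2$. By (3) it then annihilates $u$, $\beta$ and $\gamma$. For a coupled system this forces $Y^{(0)}=0$. The off-diagonal part now gives
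$$\tilde Y^{(0)}=-\operatorname{diag}(\Omega_1,\Omega_2),\qquad \Omega_j=\mu_jp+O(p^2).$$
Define functions $A,B$ on $\mathcal U$ by $\mu_i=A+B\lambda_i$, $i=1,2$.

**Proposition 2.** *If $\Theta\ne0$ on the dispersive branch $j$, then $A$ and $B$ are constants and $\Omega_j=Ap+B\omega_j$.*

*Proof.* Take the diagonal part of (6) in degree one. The matrix commutators $[\tilde K^{(0)},\tilde Y^{(1)}]$ and $[\tilde K^{(1)},\tilde Y^{(0)}]$ have zero diagonal. In the remaining terms put $R_x=e_i$, so that $K^{(1)}=-\lambda_ie_i$ and $Y^{(1)}=-\mu_ie_i$. For each of the pairs $(\omega,\Omega)=(\omega_k,\Omega_k)$, $k=1,2$, this gives
$$(\mu_i-\Omega_p)\,e_i\omega=(\lambda_i-\omega_p)\,e_i\Omega . \tag{7}$$
For $k\ne i$ the coefficient of $p$ in (7) is Tsarev's relation [18], $e_i\mu_k=B\,e_i\lambda_k$. Equivalently,
$$e_1A+\lambda_2e_1B=0,\qquad e_2A+\lambda_1e_2B=0. \tag{8}$$

On the branch $j$, equation (7) reads $D_i\Omega=\mu_iD_ip$. Hence $\varphi=\Omega-Ap-B\omega$ satisfies
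$$D_i\varphi=-p\,e_iA-\omega\,e_iB. \tag{9}$$
Differentiating again and using (4) and (8), we get
$$D_1D_2\varphi=-(D_1p)(e_2A+\lambda_1e_2B)-p\,e_1e_2A-\omega\,e_1e_2B=-p\,e_1e_2A-\omega\,e_1e_2B .$$
The same holds with the indices exchanged. Therefore $[D_1,D_2]\varphi=(\alpha_1D_1+\alpha_2D_2)\varphi$, and (5) gives $\Theta\varphi_p=0$.

Thus $\varphi_p=0$. Since $\varphi$ vanishes at $p=0$, we have $\varphi=0$. Finally, $\omega$ is not linear in $p$, so (9) gives $e_iA=e_iB=0$. ∎

The proof makes no use of the particular form of (1). It applies to any two-component system with $K^{(0)}=0$ and $\lambda_1\ne\lambda_2$, and to its symmetries with $Y^{(0)}=0$.

## 3. The Obstruction for the Two-Component Family

**Proposition 3.** *If (1) is coupled and is not (2CH), then $\Theta\ne0$ on every dispersive branch.*

*Proof.* The series $\omega$ converges, and for small $p\ne0$ we may use $(u,\rho,c)$ as coordinates. Write $D_i=e_i+f_i\partial_c$ and $\sigma=\nu\rho$. Then $e_i\beta=bc_i+s\sigma$ and $e_i\gamma=2s\gamma$. By (3), $p^2c^2=(c-c_1)(c-c_2)$, so (4) becomes
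$$c_i+f_i+(c-c_i)\frac{D_ip}{p}=0,\qquad \frac{2D_ip}{p}=\frac{(\beta c-2\gamma)f_i/c-c\,e_i\beta+e_i\gamma}{(c-c_1)(c-c_2)} .$$
Solving for $f_i$, we find on either branch
$$f_i=c\,\frac{\big((b-2)c_i+s\sigma\big)c-2(s-1)\gamma}{2c^2+(2c_i-\beta)c-2\gamma}. \tag{10}$$

Put $\ell=s^{-1}\ln\rho$, so that $e_i=c_i\partial_u+\partial_\ell$, and write $f_i=Fc_i+G$. The functions $F$ and $G$ are rational in $u,\rho,c$. The plane spanned by $D_1,D_2$ is also spanned by $\partial_u+F\partial_c$ and $\partial_\ell+G\partial_c$. Hence $\Theta=0$ if and only if the rational function
$$\Xi=G_u-F_\ell+FG_c-GF_c$$
vanishes identically. We may test this at any values of $u$, $\rho$ and $c$.

*The case $\kappa\neq0$.* Suppose that $\Xi=0$. As $c\to0$, formula (10) gives
$$F=\frac{2s-b}{2\gamma}c^2+O(c^3),\qquad G=(s-1)c-\frac{(s-1)\beta+s\sigma}{2\gamma}c^2+O(c^3).$$
Consequently
$$\Xi=\frac{(2s-b)(s+1)-(s-1)b}{2\gamma}\,c^2+O(c^3)=\frac{s(s+1-b)}{\gamma}\,c^2+O(c^3),$$
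and so $b=s+1$.

As $c\to\infty$, using $c_i^2=\beta c_i-\gamma$, we get
$$F=\frac{b-2}2-\frac{(b-2)\beta+2s\sigma}{4c}+O(c^{-2}),\qquad G=\frac{s\sigma}2+\frac{2(b-2s)\gamma+s\sigma\beta}{4c}+O(c^{-2}).$$
Consequently $\Xi=s\sigma(b+s-1)/(2c)+O(c^{-2})$. Since $b+s-1=2s\ne0$, we obtain $\nu=0$.

With $b=s+1$, $\nu=0$ and $a=s-1$, formula (10) gives exactly
$$F=\frac{ac^2(2c^2-\beta c+2\gamma)}{4w-\beta^2c^2},\qquad G=-\frac{2a\gamma c\,(c^2+\beta c-2\gamma)}{4w-\beta^2c^2},\qquad w=c^4-\gamma c^2+\gamma^2 .$$
At $u=0$ we have
$$G_u=-\frac{ab\gamma c^2}{2w},\qquad -F_\ell=scF_c=\frac{as\gamma c^2(-2c^4+2\gamma c^2+\gamma^2)}{w^2},$$
$$FG_c-GF_c=\frac{a^2\gamma c^2(c^4-7\gamma c^2-2\gamma^2)}{4w^2}.$$
Their sum is
$$\Xi|_{u=0}=-\frac{3(s-1)\gamma c^4\big[(3s+1)c^2-(s+3)\gamma\big]}{4w^2}.$$
This vanishes identically only for $s=1$. So $(b,s,\nu)=(2,1,0)$, which is (2CH).

*The case $\kappa=0$, $\nu\ne0$.* Here $c_1=\beta$ and $c_2=0$, so
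$$f_1=\frac{\big((b-2)\beta+s\sigma\big)c}{2c+\beta},\qquad f_2=\frac{s\sigma c}{2c-\beta}.$$
The left side of (5) equals $(D_1f_2-D_2f_1-\alpha_1f_1-\alpha_2f_2)\partial_c$. Only $D_1f_2$ can have a double pole at $c=\beta/2$, and the coefficient of $(2c-\beta)^{-2}$ is
$$-\tfrac12s\sigma\beta\,\big(2f_1-e_1\beta\big)\big|_{c=\beta/2}=\tfrac14s\sigma\beta\big((b+2)\beta+s\sigma\big).$$
This is not zero, because $s\ne0$ and the functions $\beta$ and $\sigma$ are independent. ∎

## 4. The Two-Component Degasperis–Procesi Equations

In this section $\kappa\ne0$ and (1) is not (2CH).

**Symmetries.** Let $Y\in\mathcal A^2$ be a symmetry. Both branches are dispersive, so Propositions 2 and 3 give $\Omega_j=Ap+B\omega_j$ for $j=1,2$. The symmetry $Y+AR_x-BK$ therefore has no Taylor terms of order zero or one. By Lemma 1 it vanishes. This proves the "only if" part of Theorem 1 for $\kappa\ne0$.

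**Recursion operators.** A recursion operator is a solution of $D_t\mathcal R=[K_*,\mathcal R]$. Conjugate it by $P$. In degree zero the equation gives
$$P^{-1}\mathcal R^{(0)}P=\operatorname{diag}(\theta_1,\theta_2).$$
In degree one, as in (7), the diagonal part gives
$$(\lambda_i-\omega_p)\,e_i\theta+\theta_p\,e_i\omega=0$$
for $(\omega,\theta)=(\omega_j,\theta_j)$. This says $D_i\theta=0$. By (5) we have $\Theta\theta_p=0$, so $\theta_p=0$ and then $e_i\theta=0$. Hence $\theta_1$ and $\theta_2$ are constants.

The lower left entry of $\mathcal R^{(0)}$ is
$$\frac{s\rho\,(\theta_1-\theta_2)}{\tilde c_1-\tilde c_2},\qquad\text{where}\qquad \tilde c_1-\tilde c_2=\pm\frac{\sqrt{\beta^2-4\gamma+4\gamma p^2}}{1-p^2}.$$
The square root is irrational in $p$. If $\mathcal R$ is rational, it follows that $\theta_1=\theta_2$.

Suppose that $\mathcal R-\theta_1\neq0$. Its lowest Taylor term has order $d\ge1$. As in Lemma 1, the components of its symbol are annihilated by
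$$\omega_j(p+p_1+\dots+p_d)-\omega_i(p)-\sum_l\omega_{i_l}(p_l). \tag{11}$$
Applying $\partial_p\partial_{p_1}$ shows that (11) is a nonzero element of the integral domain $\mathbb C((p))[[p_1,\dots,p_d]]$. This is a contradiction, so $\mathcal R$ is constant.

**Hamiltonian operators.** A Hamiltonian operator of the system is invariant under the flow:
$$D_t\mathcal H=K_*\mathcal H+\mathcal HK_*^\dagger . \tag{12}$$
This is the only property we use. Let $\mathcal H\ne0$ be a rational solution of (12). If $\mathcal H^{(0)}$ vanished, the preceding argument would give $\mathcal H=0$; one only replaces $-\omega_i(p)$ by $\omega_i(-p)$ in (11). So $\mathcal H^{(0)}\neq0$.

By (12) in degree zero, at each state the image of $\mathcal H^{(0)}$ is a subspace of $\mathbb C(p)^2$ invariant under $(K_*)^{(0)}$. The latter matrix has no eigenvalue in $\mathbb C(p)$. Hence $\mathcal H$ is invertible after shrinking $\mathcal U$. For any other rational solution $\mathcal H'$, the quotient $\mathcal H'\mathcal H^{-1}$ is a rational recursion operator, and so is constant. This proves Theorem 2. ∎

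## 5. The Interacting Camassa–Holm and Degasperis–Procesi Equations

Now let $\kappa=0$ and $\nu\ne0$. The second branch $\omega_2=up$ is not dispersive, and its waves have $(\delta u,\delta\rho)=(0,1)$. Apply Propositions 2 and 3 to the first branch. After subtracting a translation, any symmetry $Y$ has $Y^{(0)}=Y^{(1)}=0$ and $\Omega_1=0$. Together with Lemma 1, this gives the following.

**Lemma 4.** *If such a $Y$ is not zero, its lowest Taylor term $Y^{[d]}$, $d\geq 1$, has zero $u$-component. The symbol $Z(p_1,\dots,p_d)$ of its $\rho$-component on $d$ waves of the second branch is not zero.*

Suppose that $Y\neq0$ is quasi-local. Take the $u$-component of $Y_*K=K_*Y$ at order $d+1$. Evaluate it on $d$ waves of the second branch and one wave of the first branch with exponent $p$. For the latter we take the amplitude $\big(1,\,s\rho(1-p^2)/\beta\big)$. Let $W$ be the symbol of the $u$-component of $Y^{[d+1]}$ on these waves, and put $q=p_1+\dots+p_d$.

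The linear part of the first equation in (2) is $-\omega_1(\partial)\delta u$. The only quadratic term there that contains $\delta\rho$ is $-(1-\partial^2)^{-1}(\nu\,\delta\rho\,\delta u_x)$. Since $Y^{[d]}$ has zero $u$-component, we get
$$\big(\omega_1(p+q)-\omega_1(p)-uq\big)W=-\frac{\nu pZ}{1-(p+q)^2}.$$
With $\omega_1=up+\beta p/(1-p^2)$ this becomes
$$\beta q\,(1+p^2+pq)\,W=-\nu p(1-p^2)\,Z.$$

The polynomial $1+p^2+pq$ is irreducible of degree two, while the denominator of $W$ is a product of factors of degree one. So $1+p^2+pq$ divides the numerator of $Z$. But $Z$ does not depend on $p$, hence $Z=0$. This contradicts Lemma 4 and proves the "only if" part of Theorem 1 for $\kappa=0$. ∎

## 6. Conservation Laws and Lax Pairs

Let $b=s+1$, and use the notation of Theorem 3. We take $\mathcal U$ to be a rectangle in the degree-zero parts of $J$ and $N$. It may be the whole half-plane or an arbitrarily small neighbourhood of a point.

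**The Hamiltonian form.** We use a reciprocal transformation, as in [2, 7]. The derivations $\partial_X=J\partial$ and $D_T=D_t+u\partial$ commute, and (1) becomes
$$D_TJ=u_X,\qquad D_TN=\kappa\rho_X,\qquad m=NJ^{-b}-\nu J^{-s}. \tag{13}$$
Since $D_T(Jh)=JD_th+(uh)_X$, a density $h$ is conserved if and only if the functional $\int Jh\,dX$ is conserved under $D_T$. Introduce
$$S=JJ_{xx}-\tfrac12J_x^2-\tfrac12J^2,\qquad \mathcal B=\partial_X^3+2S\partial_X+S_X .$$
The changes of variables $(u,\rho)\to(J,N)\to(S,N)$ are invertible in degree zero. So $\mathcal A$ is also the algebra of series in the $X$-derivatives of $(J,N)$, or of $(S,N)$.

Let $D$ be a derivation that commutes with $\partial_X$ and satisfies $DJ=\xi_X$. From $S=(\ln J)_{XX}-\frac12(\ln J)_X^2-\frac12J^2$ and $D\ln J=\xi_x$ we get
$$DS=J^2(\xi_{xxx}-\xi_x)=\mathcal B(\xi/J). \tag{14}$$
The second equality is checked by expanding $\partial_X=J\partial$. Integrating by parts, we obtain for every functional $H$
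$$\mathcal B\,\frac{\delta H}{\delta S}=J\,\partial_X\frac{\delta H}{\delta J}. \tag{15}$$

The functional $H_0=\int Jh_0\,dX$ has $\delta H_0/\delta J=-m$ and $\delta H_0/\delta N=\rho/s$. By (14), $D_TS=-Jm_X$. Thus (13) is the Hamiltonian flow of $H_0$ in the variables $(S,N)$, for the operator
$$\operatorname{diag}(\mathcal B,\ \kappa s\,\partial_X).$$
This is a direct sum of the two Hamiltonian operators of the KdV equation. For such an operator, the flow of a conserved functional commutes with the given flow [19, Ch. 7].

The functionals $\int dX$, $\int J\,dX$ and $\int N\,dX$ are conserved by (13). They correspond to the densities $\rho^{1/s}$, $1$ and $M/\rho$. For $\kappa\ne0$ the functional
$$E=\int\Big(S+\frac{N^2}{2\kappa s}\Big)dX$$
generates $\partial_X$, so it Poisson-commutes with $H_0$ and is conserved. The last density in Theorem 3(a) is that of $2E$. The four densities and the constant $1$ have linearly independent parts of degree zero. For $\kappa=0$ we have $D_TN=0$, so all the densities in (b) are conserved. It remains to show that there are no others.

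**From conserved functionals to symmetries.** Let $H$ be conserved and let $D_\tau$ be its Hamiltonian flow. By (14), $D_\tau J=\xi_X$ with $\xi=J\,\delta H/\delta S$. Put $D'=D_\tau-\xi\partial$. From $[D_\tau,\partial]=-\xi_x\partial$ and $[D_T,\partial]=-u_x\partial$ we obtain
$$[D',\partial]=0,\qquad [D',D_t]=(D_T\xi-D_\tau u)\,\partial .$$
The last coefficient has $X$-derivative $[D_T,D_\tau]J=0$. It has no term of degree zero, so it vanishes. Thus $D'$ is a symmetry of (1).

Take its constants $A,B$ from Proposition 2 and put $\zeta=\xi-A-Bu$. The symmetry obtained by subtracting the translation is
$$D''=D'+A\partial-BD_t=D_\tau-BD_T-\zeta\partial .$$

*Proof of Theorem 3(a).* By Section 4, $D''=0$. Hence $D_\tau-BD_T=(\zeta/J)\partial_X$. The left side commutes with $\partial_X$, so $\zeta/J$ is a constant $C$. The functional $H-BH_0-CE$ therefore has zero flow. By (15), its variational derivatives with respect to $J$ and $N$ are constants. So it is a combination of $\int J\,dX$, $\int N\,dX$ and $\int dX$. ∎

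*Proof of Theorem 3(b).* Now $D_\tau N=D_TN=0$, so
$$D''N=-\zeta N_x,\qquad D''J=J\zeta_x-\zeta J_x .$$
Since $D''$ has no part of degree one, $\zeta^{(0)}=0$. Suppose that $\zeta\ne0$, with lowest Taylor term $\zeta^{[d]}$, $d\ge1$. Then $D''N$ starts at an order above $d$, while $D''J$ starts with $J\partial\zeta^{[d]}$. By (13), $D''m$ starts with $-\beta\,\partial\zeta^{[d]}\ne0$. So the lowest Taylor term of $D''$ has a nonzero $u$-component, contrary to Lemma 4.

Therefore $\zeta=0$ and $D_\tau=BD_T$. By (15), $\delta(H-BH_0)/\delta J$ is a constant. After subtracting a multiple of $\int J\,dX$, we are left with a functional that does not depend on $J$. Setting $J$ equal to a constant in its density puts it in the form $\int\Phi(N,N_X,\dots)\,dX$. ∎

**The exceptional case.** The higher symmetries of (2CH) are known [4, 5], and one is easily exhibited here. With $(b,s,\nu)=(2,1,0)$ we have $\rho=1/J$ and $D_TS=-\rho N_X-2N\rho_X$. Formula (14) with $\xi=1$ gives $\mathcal B\rho=0$. Hence
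$$D_T\Big(NS+\frac{N^3}{2\kappa}\Big)=-\partial_X\Big(\kappa(\rho_{XX}+S\rho)+\tfrac12N^2\rho\Big).$$
The associated symmetry has $\xi=JN$ and $D'N=\kappa S_X+2NN_X$. It is quasi-local and is not a translation. This completes the proof of Theorem 1.

**Corollary 5.** *Under the hypotheses of Theorem 3, let $\mathsf U,\mathsf V$ be square matrices over $\mathcal A$ with $D_t\mathsf U-\partial\mathsf V+[\mathsf U,\mathsf V]=0$. Suppose that $\mathsf U^{(0)}$ has simple eigenvalues at some state. Then, near that state, $\mathsf U$ is gauge equivalent to a diagonal matrix whose entries are, up to constants and total derivatives, among the densities described in Theorem 3.*

*Proof.* Diagonalize $\mathsf U^{(0)}$. Since its eigenvalues are distinct, the off-diagonal terms can be removed degree by degree with gauge transformations over $\mathcal A$. For $i\ne j$ the zero-curvature equation then reads
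$$\partial\mathsf V_{ij}=(\mathsf U_{ii}-\mathsf U_{jj})\mathsf V_{ij}.$$
Its term of lowest degree gives $\mathsf V_{ij}=0$. So each $\mathsf U_{ii}$ is conserved. ∎

Thus, for (I) and (II), the formal Floquet exponents of any such Lax pair are affine functions of four fixed functionals, however the pair depends on a spectral parameter.

## Conclusion

None of the three coupled systems of [6] is integrable in the sense of having higher symmetries. For (I) and (II) the conservation laws form a four-dimensional space, the Hamiltonian operator is unique up to a factor, and there is no nontrivial recursion operator. For (III) the conclusion suggested by the Painlevé test of [7] is now proved, and the Hamiltonian and the Casimirs exhaust the constants of motion. Within the whole family (1), the only coupled system with a higher symmetry is (2CH).

The results concern expressions with no explicit dependence on $x$ or $t$ that are regular at some constant state with $\rho\ne0$. For $\kappa=0$ we have not classified the recursion operators, or the symmetries that are neither quasi-local nor Hamiltonian. Since Proposition 2 needs only the linear dispersion relation, it can be applied to other two-component wave equations.
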